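\documentclass[12pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\allp}{\boldsymbol{+}}
\newcommand{\allm}{\boldsymbol{-}}

\begin{document}

\title{Extremal starts and Glauber dynamics:\\
counterexamples to a conjecture of Peres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres conjectured that, for the Glauber dynamics of the ferromagnetic Ising model with no external field, the all-plus and all-minus configurations maximize the total variation distance among all pairs of starting states. We disprove the conjecture. It fails on a weighted graph with ten vertices, over a range of times exponential in the inverse temperature, and on a connected graph of maximum degree four with equal couplings. If external fields are allowed, the extremal states also give the wrong mixing time: on $n$ vertices they can have cutoff at time $\frac12\log n$ while the worst pair has cutoff at time $\log n$. The factor two is optimal among graphs with components of bounded size.
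\end{abstract}

{\small \textbf{60J10} Markov chains -- \textbf{60K35} Interacting random processes -- \textbf{82C20} Dynamic lattice systems}

\section{Introduction}

A basic feature of the ferromagnetic Ising model is that its Glauber dynamics preserves order. The chains started from all configurations can be run together so that each stays between the one started from all-minus and the one started from all-plus. This suggests that the two extremal configurations are the hardest starting states to forget. The purpose of this paper is to show that, in total variation, they need not be.

The precise claim is a conjecture of Peres, recorded as Conjecture 2.2 in the problem list of \citet{simons}. Take a finite graph with nonnegative couplings and no external field, and fix a time. Then the distance between the laws of two copies of the dynamics should be largest when the copies start from all-plus and all-minus. Order preservation gives this if the laws are compared on increasing events only. The question is whether some other event can separate two intermediate starting states better.

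We obtain two main results. First, the conjecture is false. On a graph with ten vertices at inverse temperature $\beta$, the laws of the extremal chains overlap by at least a constant times $e^{-8\beta}$, while those of another pair overlap by $O(e^{-12\beta})$ at any fixed time. The violation persists up to times of order $e^{4\beta/3}$, in discrete and in continuous time (Proposition \ref{prop:ten}). The conjecture also fails on a connected graph with all couplings equal (Proposition \ref{prop:equal}).

In these examples all the distances are close to one. Our second result is that, with external fields, the discrepancy can be as large as possible. There are models in which the two extremal chains are both within $o(1)$ of equilibrium while another pair of chains is still at distance $1-o(1)$, and that pair needs asymptotically twice as long to mix (Proposition \ref{prop:fields}). For graphs with components of bounded size, no larger factor can occur (Proposition \ref{prop:two}).

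The two results have different mechanisms. Without fields, we use a locally stable configuration that is harder to reverse than the all-plus configuration. With fields, we use a local pattern that is essentially absent in equilibrium and that the extremal chains do not visit. A single surviving copy of this pattern reveals the starting state, whereas the extremal starts are revealed only by an excess of order $\sqrt n$ of ordinary patterns.

\subsection*{Related literature}

The paper relates to three strands of work: monotone couplings, the effect of the initial condition on the Ising dynamics, and counterexamples for other monotone chains.

The first strand explains why extremal starts are used. Coupling from the past \citep{pw96} needs to track only the top and bottom states. The censoring inequality of \citet{pw13} gives bounds on mixing from those states. The general way to pass from extremal to arbitrary starts loses a factor $n$ in the distance (Proposition \ref{prop:standard} below), and the conjecture would have removed that loss.

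The second strand gives evidence in favor of the conjecture. \citet{ls16,ls17} show that the all-plus start attains the mixing time up to an additive constant, on tori throughout the high-temperature regime and on bounded-degree graphs at sufficiently high temperature. On the cycle, \citet{ls21} identify initial conditions that mix strictly faster. Our examples lie outside these regimes, since their couplings are strong.

The third strand shows that monotonicity alone is not enough. \citet{wilson} discusses the intuition that the top and bottom states are worst, and credits H\"aggstr\"om with monotone chains for which it is wrong. The closest result to ours is due to \citet{cps}. They show that the noisy voter model on a star mixes in bounded time from a constant configuration, but needs logarithmic time from a balanced one. That process is not reversible, and Peres stated his conjecture for the Ising model with this example in view. Our examples are Ising Glauber dynamics, and in particular reversible.

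The tools we use are standard. Estimating a low-temperature trajectory by its total increase in energy is the usual approach to metastability \citep{ov}. The Hellinger and $\chi^2$ bounds for product chains are classical \citep{lp}. The factor two in Section \ref{sec:fields} is akin to the one between separation and total variation for reversible chains \citep{ad}.

\bigskip

Section \ref{sec:model} sets up the model. Section \ref{sec:zero} disproves the conjecture, and Section \ref{sec:fields} treats external fields. Section \ref{sec:conclusion} concludes. All proofs are in Appendix \ref{app:proofs}.

\section{The Model}
\label{sec:model}

Let $G=(V,E)$ be a graph with $n$ vertices, couplings $J_{uv}\ge0$ and external fields $h_v\in\mathbb R$. The Ising measure on $\{-1,1\}^V$ is
\[
\pi(\sigma)\propto\exp\Big(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big).
\]
We write $\allp$ and $\allm$ for the two constant configurations, and call them \emph{extremal}.

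\subsection{The dynamics}

To \emph{update} a vertex is to resample its spin from $\pi$ conditioned on all the other spins. In discrete time, each step updates a uniformly chosen vertex, and we denote the transition matrix by $P$. In continuous time, each vertex is updated at rate one, so that the transition kernel is
\begin{equation}
P_t=\sum_{k\ge0}e^{-nt}\frac{(nt)^k}{k!}P^k .
\label{eq:poisson}
\end{equation}
In continuous time, distinct components of $G$ evolve independently.

\subsection{Extremal and worst-case distances}

The total variation distance is $\|\mu-\nu\|=\max_A|\mu(A)-\nu(A)|$. The \emph{overlap} of two laws is
\[
\ov(\mu,\nu)=\sum_\eta\min\{\mu(\eta),\nu(\eta)\}=1-\|\mu-\nu\|.
\]

\begin{defi}[Distances]
The extremal distance and the worst-case distance are
\[
d^{\pm}(t)=\|P_t(\allp,\cdot)-P_t(\allm,\cdot)\|,
\qquad
\bar d(t)=\max_{\sigma,\tau}\|P_t(\sigma,\cdot)-P_t(\tau,\cdot)\|.
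\]
Their discrete-time versions, with $P^k$ in place of $P_t$, are $d^\pm_k$ and $\bar d_k$.
\end{defi}

Peres's conjecture states that, if $h\equiv0$, the two distances are equal at all times. For later use we collect the classical comparison between them.

\begin{prop}[Standard bounds]
\label{prop:standard}
The distance between the chains from two given starting states is nonincreasing in time. Moreover, for all $s,t\ge0$,
\[
e^{-t}\le d^\pm(t)\le\bar d(t)\le n\,d^\pm(t),
\qquad
\bar d(s+t)\le\bar d(s)\,\bar d(t).
\]
\end{prop}

\section{Extremal vs mixed starting states}
\label{sec:zero}

In this section $h\equiv0$ and $J_{uv}=\beta w_{uv}$, where the weights $w_{uv}$ are fixed positive integers and $\beta>0$. Then $\pi(\sigma)\propto e^{-2\beta H(\sigma)}$, where the \emph{energy}
\[
H(\sigma)=\sum_{uv\in E}w_{uv}\,\mathbf 1\{\sigma_u\ne\sigma_v\}
\]
is the total weight of the disagreeing edges. Flipping the spin at $v$ changes the energy by $\Delta=\sigma_v\sum_{u\sim v}w_{uv}\sigma_u$.

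\begin{defi}[Cost]
The cost of a flip is $\Delta^+=\max\{\Delta,0\}$. The cost of a trajectory is the sum of the costs of its flips.
\end{defi}

When $\beta$ is large, a given sequence of flips of cost $K$ has probability of order $e^{-2\beta K}$. Two chains therefore overlap mainly at configurations that both can reach cheaply.

\subsection{A counterexample on ten vertices}

The graph has two components. The \emph{crown} is a cycle $c_1c_2c_3c_4$ with edges of weight $1$, together with a leaf $\ell_i$ attached to each $c_i$ by an edge of weight $2$. The \emph{dimer} is a single edge of weight $4$.

Let $\sigma^\circ$ be the configuration of the crown equal to $+1$ on $c_1,c_2,\ell_1,\ell_2$ and to $-1$ on $c_3,c_4,\ell_3,\ell_4$. Let $\sigma^*$ equal $\sigma^\circ$ on the crown and $+1$ on the dimer.

\begin{prop}[The conjecture is false]
\label{prop:ten}
On this graph, for every $\beta>0$ and every $k\ge8$,
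\begin{align*}
\ov\big(P^k(\allp,\cdot),P^k(\allm,\cdot)\big)&\ge 20^{-8}e^{-8\beta},\\
\ov\big(P^k(\sigma^*,\cdot),P^k(-\sigma^*,\cdot)\big)&\le 2k^3e^{-12\beta}.
\end{align*}
In continuous time, for every $t\ge1$, the first overlap is at least $\frac1{10}20^{-8}e^{-8\beta}$ and the second is at most $2(1+10t)^3e^{-12\beta}$.
\end{prop}

For instance, $\bar d_8>d^\pm_8$ whenever $\beta\ge8$. More generally, there is an absolute constant $\alpha>0$ such that, for all large $\beta$,
\[
\bar d_k>d^\pm_k\quad\text{for }8\le k\le\alpha e^{4\beta/3},
\qquad
\bar d(t)>d^\pm(t)\quad\text{for }1\le t\le\alpha e^{4\beta/3}.
\]
Thus the pair $\pm\sigma^*$ needs exponentially many steps in $\beta$ to come as close as the extremal pair does in eight.

\paragraph{Intuition: the crown}
Reversing the all-plus crown costs $4$. We pay to flip the opposite leaves $\ell_1$ and $\ell_3$. After that, $c_1$ and $c_3$ are pulled equally in both directions and flip for free, and then the same is true of $c_2$ and $c_4$. In $\sigma^\circ$ the two cycle neighbors of each $c_i$ already cancel, so nothing can balance its leaf. The first cycle vertex to flip must either climb or release energy that has to be paid for elsewhere. As a result, reversing $\sigma^\circ$ costs at least $6$.

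\paragraph{Intuition: the dimer}
On the crown alone, the chains from $\sigma^\circ$ and $-\sigma^\circ$ can avoid a full reversal. They can meet at a constant configuration, paying $2$ each. The dimer prevents this sharing. One of the two chains has to pay $4$ there, so within a budget of $4$ it cannot move in the crown, and the other chain must reverse the whole crown. From the extremal states this is affordable, and from $\pm\sigma^*$ it is not.

\subsection{Equal couplings}

The example above has unequal couplings and two components. Neither feature is needed.

Let $T$ be the cycle $c_1c_2c_3c_4$ together with vertices $a_i,b_i$ forming a triangle with $c_i$, for $i=1,\dots,4$. Take two copies $T$ and $T'$, and join $b_2$ to $b_2'$ by an edge, which we call the \emph{bridge}. Give every edge weight $1$. The resulting graph is simple and connected, with $24$ vertices and maximum degree $4$. Let $\tau^*$ equal $-1$ on the third and fourth triangles of $T$, and $+1$ elsewhere.

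\begin{prop}[Equal couplings]
\label{prop:equal}
On this graph, for every $\beta>0$,
\begin{align*}
\ov\big(P^{12}(\allp,\cdot),P^{12}(\allm,\cdot)\big)&\ge 48^{-12}e^{-8\beta},\\
\ov\big(P^{12}(\tau^*,\cdot),P^{12}(-\tau^*,\cdot)\big)&\le 2^{13}e^{-10\beta}.
\end{align*}
Consequently, for every sufficiently large $\beta$ we have $\bar d_{12}>d^\pm_{12}$, and $\bar d(t)>d^\pm(t)$ for all sufficiently small $t>0$.
\end{prop}

\section{External fields: extremal vs worst-case mixing time}
\label{sec:fields}

One may hope that the extremal states still locate the mixing time correctly to first order. We now show that this fails once external fields are allowed. Equivalently, it fails under boundary conditions, since a field is the same as a coupling to a frozen spin. Throughout this section time is continuous.

\subsection{Two different cutoff times}

Let $N\ge3$, and set $\varepsilon=1/\log N$ and $\delta=N^{-2}$. Consider a path with vertices $1,2,3$, which we call a \emph{triple}. Write $x_i=(1+\sigma_i)/2\in\{0,1\}$, and give the state $x=x_1x_2x_3$ the weight
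\begin{equation}
W(x)=\varepsilon^{\,x_1+x_2+x_3}\;\delta^{\,2x_2(1-x_1)+x_3(1-x_2)} .
\label{eq:W}
\end{equation}
Expanding $\log W$ in the spins shows that this is a ferromagnetic Ising model with fields, with couplings $J_{12}=\frac12\log(1/\delta)$ and $J_{23}=\frac14\log(1/\delta)$. Our model is the disjoint union of $N$ triples, so that $n=3N$.

\begin{prop}[The mixing time doubles]
\label{prop:fields}
For every fixed $\kappa>0$, as $N\to\infty$,
\[
d^\pm(\kappa\log n)\to
\begin{cases}1&\text{if }\kappa<\frac12,\\[2pt] 0&\text{if }\kappa>\frac12,\end{cases}
\qquad\qquad
\bar d(\kappa\log n)\to
\begin{cases}1&\text{if }\kappa<1,\\[2pt] 0&\text{if }\kappa>1.\end{cases}
\]
For $\kappa>\frac12$, both extremal chains are within $o(1)$ of $\pi$ at time $\kappa\log n$.
\end{prop}

\paragraph{Intuition: ordinary and rare patterns}
With high probability, the extremal chains use only the four \emph{regular} states $000$, $100$, $110$ and $111$. On these a triple relaxes at rate close to one. Each regular state occurs $N^{1-o(1)}$ times in equilibrium, so the excess left by the start is hidden by fluctuations once it falls to about $\sqrt N$.

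The state $001$ is also left at rate close to one. The third spin is the only one likely to move, because the first holds the second in place. However, $001$ is so rare in equilibrium that one copy of it is conspicuous. A chain started with every triple in this state must therefore wait until the last copy has disappeared.

\begin{remark}
\normalfont
The four limits also hold on a connected graph, namely a path. Join consecutive triples end to end by couplings $N^{-3}$. This changes each update probability by at most $N^{-3}$, and so changes the law at time $t$ by at most $ntN^{-3}$, uniformly in the starting state.
\end{remark}

\subsection{Optimality of the factor two}

No construction from components of bounded size can do better, whatever the couplings and fields.

\begin{prop}[At most a factor two]
\label{prop:two}
If every component of $G$ has at most $M$ vertices, then for every $t>0$,
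\[
\bar d(2t)\le 2M^2\log\frac1{1-d^\pm(t)} .
\]
In particular, along any sequence of such models with $M$ fixed, $d^\pm(t_n)\to0$ implies $\bar d(2t_n)\to0$.
\end{prop}

\section{Conclusion}
\label{sec:conclusion}

Order preservation does not make the extremal configurations the worst starting states for the Ising Glauber dynamics.

Without external fields, Peres's conjecture fails on ten vertices, and it fails for equal couplings on a connected graph. With external fields, the extremal states can underestimate the mixing time by a factor two, which is the exact worst case for components of bounded size.

Two weaker forms of the conjecture are not decided here. Our zero-field examples concern distances close to one, so it remains possible that, at zero field, the extremal states determine the time needed to reach a fixed level such as $1/4$. We also do not know whether, on general graphs with fields, the ratio between the worst-case and the extremal mixing time is bounded by an absolute constant.

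\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proofs of Section \ref{sec:model}}

\subsubsection*{Proof of Proposition \ref{prop:standard}}

\begin{proof}
Monotonicity in time and the submultiplicativity of $\bar d$ hold for every finite Markov chain \citep[Chapter 4]{lp}.

Run the chains from all starting states with the same update times and the same uniform variables. Since $J\ge0$, the probability of updating a spin to $+1$ is increasing in the other spins, so every chain stays between the extremal chains $X^-_t$ and $X^+_t$. Put
\[
m_v=\PP\big(X^+_t(v)\ne X^-_t(v)\big)=\PP\big(X^+_t(v)=1\big)-\PP\big(X^-_t(v)=1\big).
\]
The second expression gives $m_v\le d^\pm(t)$. The first gives $m_v\ge e^{-t}$, since the two chains disagree at $v$ until it is updated. Finally, $\bar d(t)\le\PP(X_t^+\ne X_t^-)\le\sum_vm_v\le n\,d^\pm(t)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:zero}}

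We first turn costs into probabilities.

\begin{lemma}
\label{lem:cost}
Consider the discrete-time dynamics in the setting of Section \ref{sec:zero}.
\begin{enumerate}
\item A given sequence of $j$ flips, of cost $K$, is carried out in the first $j$ steps with probability at least $(2n)^{-j}e^{-2\beta K}$.
\item Suppose that every flip of positive cost has cost at least $m$. For $K>0$, the probability that the first $k$ steps have cost at least $K$ is at most
\[
B_k=e^{-2\beta K}\sum_{j=1}^{\lceil K/m\rceil}\binom kj .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A selected vertex flips with probability $1/(1+e^{2\beta\Delta})$, which lies between $\frac12e^{-2\beta\Delta^+}$ and $e^{-2\beta\Delta^+}$. The lower bound gives part 1.

For part 2, let $\Delta_i$ be the change of energy at step $i$, and let $Y_i=e^{2\beta\Delta_i}\mathbf 1\{\Delta_i>0\}$. By the upper bound, the conditional expectation of $Y_i$ given the past is at most one. Hence $\EE\prod_{i\in I}Y_i\le1$ for every fixed set of steps $I$. If the cost is at least $K$, then there is a nonempty set $I$ of at most $\lceil K/m\rceil$ steps with $\prod_{i\in I}Y_i\ge e^{2\beta K}$. Markov's inequality and a union bound over $I$ complete the proof.
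\end{proof}

We apply part 2 as follows. Suppose that, whenever $k$-step trajectories from $\sigma$ and from $\tau$ end at the same configuration, one of them has cost at least $K$. Let $A$ be the set of endpoints of $k$-step trajectories from $\sigma$ with cost less than $K$. Then
\begin{equation}
\ov\big(P^k(\sigma,\cdot),P^k(\tau,\cdot)\big)\le P^k(\sigma,A^c)+P^k(\tau,A)\le2B_k .
\label{eq:meet}
\end{equation}
If the hypothesis holds for trajectories of arbitrary, possibly different, lengths, we can define $A$ without restricting the length. Then \eqref{eq:poisson} gives
\begin{equation}
\ov\big(P_t(\sigma,\cdot),P_t(\tau,\cdot)\big)\le 2e^{-2\beta K}\sum_{j=1}^{\lceil K/m\rceil}\frac{(nt)^j}{j!},
\label{eq:meetcont}
\end{equation}
because a Poisson variable $Z$ of mean $nt$ satisfies $\EE\binom Zj=(nt)^j/j!$.

\subsubsection*{Proof of Proposition \ref{prop:ten}}

On the ten-vertex graph every value of $\Delta$ is even. In $\pm\sigma^\circ$ the two cycle neighbors of each $c_i$ have opposite spins, and each $c_i$ agrees with its leaf. So every flip out of $\pm\sigma^\circ$ costs $2$.

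\begin{lemma}
\label{lem:crown}
Every sequence of flips that takes the crown from $\sigma^\circ$ to $-\sigma^\circ$, or from $-\sigma^\circ$ to $\sigma^\circ$, has cost at least $6$.
\end{lemma}

\begin{proof}
The endpoints have the same energy, so the cost equals $\frac12\sum|\Delta|$, where the sum is over all flips. Each leaf flips at least once, and every flip of a leaf has $|\Delta|=2$. The leaves thus contribute at least $8$ to the sum. When a cycle vertex flips for the first time in the sequence, the cycle is still in its initial state, so the two cycle neighbors of that vertex cancel. Only its leaf contributes to $\Delta$, and $|\Delta|=2$. The cost is therefore at least $5$. Being even, it is at least $6$.
\end{proof}

We can now prove the proposition.

\begin{proof}
\textbf{The extremal pair.} Let $\eta$ equal $-1$ on the crown and $+1$ on the dimer. Starting from $\allp$, flip the vertices of the crown in the following order:
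\[
\begin{array}{c|cccccccc}
\text{vertex}&\ell_1&\ell_3&c_1&c_3&c_2&c_4&\ell_2&\ell_4\\ \hline
\Delta&2&2&0&0&0&0&-2&-2
\end{array}
\]
This reaches $\eta$ at cost $4$, so $P^8(\allp,\eta)\ge20^{-8}e^{-8\beta}$ by Lemma \ref{lem:cost}.

Starting from $\allm$, flipping the two vertices of the dimer also reaches $\eta$ at cost $4$. Every flip out of $\eta$ raises the energy, so each later step stays at $\eta$ with probability at least $\frac12$. Hence
\[
P^8(\allm,\eta)\ge20^{-2}\,2^{-6}e^{-8\beta}\ge20^{-8}e^{-8\beta}.
\]
This gives the lower bound on the overlap for $k=8$. In \eqref{eq:poisson} with $t=1$, the coefficient of $P^8$ is $e^{-10}10^8/8!>\frac1{10}$, which gives the bound for $t=1$. Overlaps are nondecreasing in time, so the bounds hold for all $k\ge8$ and $t\ge1$.

\medskip
\textbf{The pair $\pm\sigma^*$.} Consider two trajectories, of any lengths, that start from $\sigma^*$ and $-\sigma^*$ and end at the same configuration. They disagree on the dimer at the start, so one of them flips a vertex of the dimer. Its first such flip costs $4$.

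If this trajectory also flips a vertex of the crown, its first flip there costs $2$, and its total cost is at least $6$. If it does not, the other trajectory reverses the crown, and has cost at least $6$ by Lemma \ref{lem:crown}.

So \eqref{eq:meet} and \eqref{eq:meetcont} apply with $K=6$ and $m=2$. It remains to note that $\sum_{j=1}^3\binom kj\le k^3$ and $\sum_{j=1}^3(10t)^j/j!\le(1+10t)^3$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:equal}}

We need an analogue of Lemma \ref{lem:crown} for the graph $T$ on its own. All degrees of $T$ are even, so all energies and costs on $T$ are even.

\begin{lemma}
\label{lem:triangles}
Start from a configuration of $T$ that is constant on each triangle, and flip every vertex exactly once. Then $\sum|\Delta|\ge8$. If the starting configuration is the restriction of $\tau^*$ or $-\tau^*$ to $T$, the cost is at least $6$.
\end{lemma}

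\begin{proof}
The flip of $a_i$ or $b_i$ has $\Delta=0$ if that vertex is the second of its triangle to flip, and $|\Delta|=2$ otherwise. So $a_i$ and $b_i$ together contribute at least $2$ to the sum, and they contribute $4$ if $c_i$ is second. This proves the first claim.

For the second claim, let $c_i$ be the first cycle vertex to flip. At that moment its cycle neighbors have opposite spins. If $c_i$ is second in its triangle, then $a_i$ and $b_i$ contribute $4$. Otherwise $a_i$ and $b_i$ agree when $c_i$ flips, and that flip has $|\Delta|=2$. In both cases $\sum|\Delta|\ge10$. The endpoints have equal energy, so the cost is at least $5$, and by parity at least $6$.
\end{proof}

\begin{proof}[Proof of the proposition]
\textbf{The extremal pair.} Starting from $\allp$, flip the vertices of $T$ in the following order:
\[
\begin{array}{c|cccccccccccc}
\text{vertex}&a_1&b_1&a_3&b_3&c_1&c_3&c_2&c_4&a_2&b_2&a_4&b_4\\ \hline
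\Delta&2&0&2&0&0&0&0&0&0&-1&0&-2
\end{array}
\]
Starting from $\allm$, flip the vertices of $T'$ in the same order. Both sequences have cost $4$, and both end at the configuration equal to $-1$ on $T$ and $+1$ on $T'$. Lemma \ref{lem:cost} gives the lower bound.

\medskip
\textbf{The pair $\pm\tau^*$.} Consider two $12$-step trajectories from $\tau^*$ and $-\tau^*$ with the same endpoint. The starting states differ at all $24$ vertices. So each trajectory makes $12$ flips, and each vertex is flipped exactly once, by exactly one of the two.

We first compute energies and costs with the bridge removed, and show that one trajectory has cost at least $6$. If one of them flips no vertex of $T'$, then it flips all of $T$, and Lemma \ref{lem:triangles} applies.

Otherwise each trajectory flips some but not all of $T'$, and hence also flips some vertex of $T$. Its first flip in $T$ costs $2$. On $T'$, the common endpoint is not constant, so its energy $H'$ is positive and even, and $H'\ge2$. Let $S_1$ and $S_2$ be the sums of $|\Delta|$ over the flips that the two trajectories make in $T'$. The first trajectory followed by the reverse of the second takes $T'$ from all-plus to all-minus, flipping each vertex once. So $S_1+S_2\ge8$ by Lemma \ref{lem:triangles}. Both trajectories start with energy zero on $T'$, so their costs there are $(S_1+H')/2$ and $(S_2+H')/2$. These two even numbers sum to at least $6$, so one of them is at least $4$. Adding the cost in $T$ gives at least $6$.

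Now restore the bridge. Its endpoints agree at the start of each trajectory. The first flip of an endpoint has its $\Delta$ raised by $1$, and the second, if there is one, has its $\Delta$ lowered by $1$. The cost of a trajectory therefore falls by at most $1$. So \eqref{eq:meet} applies with $k=12$, $K=5$ and $m=1$, and bounds the overlap by $2\cdot2^{12}e^{-10\beta}$.

\medskip
\textbf{Continuous time.} Fix $\beta$ and a configuration $\sigma$. Any $\eta$ is either at Hamming distance $12$ from both $\sigma$ and $-\sigma$, or at distance at least $13$ from one of them. By \eqref{eq:poisson}, as $t\to0$,
\[
\ov\big(P_t(\sigma,\cdot),P_t(-\sigma,\cdot)\big)
=\frac{(24t)^{12}}{12!}\,\ov\big(P^{12}(\sigma,\cdot),P^{12}(-\sigma,\cdot)\big)+O(t^{13}).
\]
Taking $\sigma=\allp$ and $\sigma=\tau^*$ transfers the strict inequality to all small $t>0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:fields}}

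Write $d^\pm_i$ and $\bar d_i$ for the distances of the dynamics on the $i$-th component of $G$. We prove Proposition \ref{prop:two} first, since it is used for Proposition \ref{prop:fields}.

\begin{lemma}
\label{lem:hellinger}
For every $t\ge0$, we have $1-d^\pm(t)\le\exp\big(-\frac12\sum_id_i^\pm(t)^2\big)$.
\end{lemma}

\begin{proof}
The Hellinger affinity $\rho(\mu,\nu)=\sum_\eta\sqrt{\mu(\eta)\nu(\eta)}$ is multiplicative over products, and it is at least $\ov(\mu,\nu)$. By the Cauchy--Schwarz inequality, $\|\mu-\nu\|^2\le1-\rho(\mu,\nu)^2$. The components evolve independently, so
\[
1-d^\pm(t)\le\prod_i\big(1-d_i^\pm(t)^2\big)^{1/2}\le\exp\Big(-\tfrac12\sum_id_i^\pm(t)^2\Big).\qedhere
\]
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:two}}

\begin{proof}
Total variation is subadditive over products. Applying Proposition \ref{prop:standard} to each component, and then Lemma \ref{lem:hellinger}, we obtain
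\[
\bar d(2t)\le\sum_i\bar d_i(2t)\le\sum_i\bar d_i(t)^2\le M^2\sum_id_i^\pm(t)^2\le2M^2\log\frac1{1-d^\pm(t)} .\qedhere
\]
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:fields}}

\begin{proof}
Let $t=\kappa\log n$. By \eqref{eq:W}, the weights of the states of a triple are as follows, with the regular states listed first:
\[
\begin{array}{c|cccc|cccc}
x&000&100&110&111&001&101&010&011\\ \hline
W(x)&1&\varepsilon&\varepsilon^2&\varepsilon^3&\varepsilon\delta&\varepsilon^2\delta&\varepsilon\delta^2&\varepsilon^2\delta^2
\end{array}
\]
A triple moves from $x$ to a neighboring state $y$ at rate $W(y)/(W(x)+W(y))$.

From a regular state, the total rate of moves to irregular states is at most $3\delta/\varepsilon^3$. So, starting from $\allp$ or $\allm$,
\begin{equation}
\PP(\text{some triple is irregular at some time in }[0,t])\le3Nt\delta/\varepsilon^3\to0 .
\label{eq:regular}
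\end{equation}

\medskip
\textbf{Part 1: the extremal pair, $\kappa>\frac12$.} Suppress all moves to irregular states. Each triple then becomes a birth-and-death chain $Q_t$ on $\{0,1,2,3\}$, which counts its ones. It moves up at rate $p=\varepsilon/(1+\varepsilon)$ and down at rate $1-p$. Its reversible law is $\nu(j)\propto\varepsilon^j$, and $\min_j\nu(j)\ge\varepsilon^3/4$.

The negative of its generator acts on the differences $f(j+1)-f(j)$ by the matrix
\[
\begin{pmatrix}1&-p&0\\-(1-p)&1&-p\\0&-(1-p)&1\end{pmatrix},
\]
whose eigenvalues are $1$ and $1\pm\sqrt{2p(1-p)}$. The spectral gap thus satisfies $\gamma\ge1-\sqrt{2\varepsilon}$. Writing $\chi^2(\mu\,|\,\nu)=\sum_j\mu(j)^2/\nu(j)-1$, reversibility gives
\[
\chi^2\big(Q_t(j,\cdot)\,|\,\nu\big)\le e^{-2\gamma t}/\nu(j)\le4\varepsilon^{-3}e^{-2\gamma t}.
\]
The quantity $1+\chi^2$ is multiplicative over products, and $4\|\mu-\nu\|^2\le\chi^2(\mu\,|\,\nu)$. Hence
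\[
4\,\big\|Q_t(j,\cdot)^{\otimes N}-\nu^{\otimes N}\big\|^2\le\exp\big(4N\varepsilon^{-3}e^{-2\gamma t}\big)-1\to0,
\]
because $N\varepsilon^{-3}e^{-2\gamma t}=N^{1-2\kappa+o(1)}$. Together with \eqref{eq:regular}, this shows that both extremal chains are within $o(1)$ of $\nu^{\otimes N}$, so $d^\pm(t)\to0$.

Finally, $\nu^{\otimes N}$ is $\pi$ conditioned on all triples being regular. That event has probability at least $1-4N\delta$, so both chains are also within $o(1)$ of $\pi$.

\medskip
\textbf{Part 2: the extremal pair, $\kappa<\frac12$.} By Proposition \ref{prop:standard}, $d_i^\pm(t)\ge e^{-t}$ for each triple. Lemma \ref{lem:hellinger} gives $1-d^\pm(t)\le\exp(-\frac12Ne^{-2t})\to0$.

\medskip
\textbf{Part 3: the worst pair, $\kappa<1$.} Start with every triple in state $001$. From this state a triple moves to $000$ at rate at most $1$, to $101$ at rate at most $\varepsilon$, and to $011$ at rate at most $\varepsilon\delta$. So it stays in $001$ throughout $[0,t]$ with probability at least $e^{-(1+2\varepsilon)t}$. By independence, the probability that no triple is in state $001$ at time $t$ is at most
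\[
\exp\big(-Ne^{-(1+2\varepsilon)t}\big)=\exp\big(-N^{1-\kappa+o(1)}\big)\to0 .
\]
For the chain started from $\allm$, the same event has probability tending to one, by \eqref{eq:regular}. Hence $\bar d(t)\to1$.

\medskip
\textbf{Part 4: the worst pair, $\kappa>1$.} By Part 1, $d^\pm(t/2)\to0$. Proposition \ref{prop:two} with $M=3$ gives $\bar d(t)\to0$.
\end{proof}

\end{document}
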